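\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tom}{Tom}
\DeclareMathOperator{\Jer}{Jer}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{Fano 3-folds with one half point:\\ Tom, Jerry and a fourth family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the terminal Fano 3-folds, of any Picard rank, whose Hilbert series is number 26989 in the Graded Ring Database. Brown, Kasprzyk and Qureshi exhibited three deformation families in codimension~4 and left open whether there are others. We prove that there are exactly four. The fourth lies in codimension~7, and its general member has Picard rank~3 and is birational to a smooth cubic. More generally, we study Fano 3-folds whose only non-Gorenstein point is $\frac12(1,1,1)$. Those of genus at least~5 are all Type~I unprojections, and those of genus at most~5 form exactly eleven families.
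\end{abstract}

\section{Introduction}

\subsection{Fano 3-folds, Hilbert series and deformation families}

By a {\em Fano 3-fold} we mean a complex projective 3-fold $X$ with terminal singularities and ample $-K_X$; we do not require $\Q$-factoriality. Write $P_X$ for the Hilbert series of $R(X)=\bigoplus H^0(X,-mK_X)$, and $g=h^0(-K_X)-2$ for the genus. We call $X$ {\em quasismooth} if it has only quotient singularities. We say that $X$ has {\em one half point} if it is Gorenstein away from a single point $p$ of type $\frac12(1,1,1)$.

A {\em deformation family} is a connected component of the moduli stack of Fano 3-folds. Sano \cite[Theorems 1.5, 1.7]{Sa} proves that deformations are unobstructed, and that a Fano 3-fold without $cAx/4$ points deforms to a quasismooth one. So each family we consider is irreducible, and its quasismooth members form a dense open subset over which the topology is constant. In particular, imposing $\Q$-factoriality does not change the number of families.

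Several families can share a Hilbert series. The Tom and Jerry analysis of \cite{TJ} and the $\P^2\times\P^2$ format of \cite{BKQ} construct many examples, but such constructions only bound the number of families from below. The leading example of \cite{BKQ} is
\[
P_{26989}(t)=\frac{1-3t^2-4t^3+12t^4-4t^5-3t^6+t^8}{(1-t)^7(1-t^2)},
\]
which has genus 5 and degree $17/2$. Takagi's work on Picard rank~1 gives one family \cite[No.~1.4]{Tak}. Theorem~1.1 of \cite{BKQ} adds two more, and the authors leave open whether the list is complete.

\subsection{The aims of this paper}

We answer that question, and extend the method to other genera.

\paragraph{\S\S\ref{s!pf}--\ref{s!hyp} The complete list for $P_{26989}$:}
One family is missing, and it does not embed anticanonically in $\P(1^7,2)$.

\begin{thm}\label{th!main}
The Fano 3-folds with $P_X=P_{26989}$ form exactly four deformation families:
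\[
\begin{array}{l|l|ccc|l}
 & \text{Ambient space} & \rho_X & e(X) & h^{2,1}(X) & \text{Unprojection of a plane in}\\ \hline
\text{Family 1} & \P(1^7,2) & 1 & -14 & 9 & Y_{2,2,2}\subset\P^6\\
\text{Family 2} & \P(1^7,2) & 2 & -16 & 11 & \text{a $\Tom_3$ Pfaffian}\\
\text{Family 3} & \P(1^7,2) & 2 & -12 & 9 & \text{a $\Jer_{1,3}$ Pfaffian}\\
\text{Family 4} & \P(1^7,2^4) & 3 & -2 & 5 & \text{a double cover of }\F(2,1,1)
\end{array}
\]
The ambient space gives the degrees of minimal generators of $R(X)$ for every member. The other columns refer to a general member. A general member of Family~4 is birational to a smooth cubic 3-fold, and so is irrational.
\end{thm}

We take the existence and the invariants of Families 1--3 from \cite[Theorem~1.1]{BKQ}, except for $\rho_X$ and $h^{2,1}(X)$ in Family~3. Those are obtained there by computer, and we prove them in \S\ref{s!rho}.

\paragraph{\S\ref{s!free} The projection always exists:}
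The main step is to show that an arbitrary $X$ has a Gorenstein projection, without assuming anything about $\rho_X$ or the members of $|{-K_X}|$. This works in every genus from 5 up.

\begin{thm}\label{th!proj}
Let $X$ be a Fano 3-fold with one half point $p$ and genus $g\ge5$. Then $p$ is the only base point of $|{-K_X}|$, and a general member is a K3 surface with a single node. Moreover $X$ is the unprojection of a plane in a Gorenstein canonical 3-fold. The ring $R(X)$ embeds $X$ in $\P(1^{g+2},2)$, unless $X$ lies in Family~4.
\end{thm}

The closest earlier statement is Takagi's \cite{Tak}, which gives a Du Val anticanonical member and such an embedding for $\Q$-factorial $X$ of Picard rank~1 and Fano index $\frac12$.

\paragraph{\S\ref{s!low} Low genus:}
In genus at most~4 we must also allow for fibrations in del Pezzo surfaces of degree~1. Classifying these completes the list.

\begin{thm}\label{th!low}
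The Fano 3-folds with one half point and $-K_X^3\le17/2$ form exactly eleven deformation families, listed in Table~\ref{tab}.
\end{thm}

We do not enumerate the families of genus $g\ge6$.

\subsection{Summary of results}

\begin{table}[ht]
\centering
\caption{The eleven families with one half point and $g\le5$.}\label{tab}
\smallskip
\begin{tabular}{ccll}
\toprule
$g$ & $-K_X^3$ & Model & Image of the projection from $p$\\ \midrule
1 & $1/2$ & $X_{12}\subset\P(1^3,4,6)$ & no Type I projection\\
2 & $5/2$ & $X_5\subset\P(1^4,2)$ & $Y_6\subset\P(1^4,3)$\\
2 & $5/2$ & $X_{(4,6)}\subset T_2$ & no Type I projection\\
3 & $9/2$ & $X_{3,3}\subset\P(1^5,2)$ & $Y_4\subset\P^4$\\
4 & $13/2$ & Pfaffian $X_{2,3,3,3,3}\subset\P(1^6,2)$ & $Y_{2,3}\subset\P^5$\\
4 & $13/2$ & $X_{(1,4)}\subset\P^1\times\P(1^3,2)$ & double cover of $\F(1,1,1)$\\
4 & $13/2$ & $X_{(0,3)}\subset T_4$ & double cover of $\F(2,1,0)$\\
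5 & $17/2$ & Family 1 & $Y_{2,2,2}\subset\P^6$\\
5 & $17/2$ & Family 2 & Pfaffian in $\P^6$\\
5 & $17/2$ & Family 3 & Pfaffian in $\P^6$\\
5 & $17/2$ & Family 4: $X_{(-1,4)}\subset T_5$ & double cover of $\F(2,1,1)$\\
\bottomrule
\end{tabular}
\end{table}

In the table, $X_{(i,j)}$ is a hypersurface of bidegree $(i,j)$. The toric 4-folds $T_2$, $T_4$, $T_5$ have the following Cox coordinates and bidegrees, where the bar separates the two components of the irrelevant ideal:
\[
\setlength{\arraycolsep}{3pt}
T_2\colon\begin{array}{cc|cccc} t_0&t_1&u&v&x&y\\ \hline 1&1&0&0&1&2\\0&0&1&1&2&3\end{array}
\qquad
T_4\colon\begin{array}{ccc|ccc} t_0&t_1&z&x_1&x_2&x_3\\ \hline 1&1&1&-2&-1&0\\0&0&1&1&1&1\end{array}
\qquad
T_5\colon\begin{array}{cc|cccc} t_0&t_1&x_1&x_2&x_3&z\\ \hline 1&1&-1&0&0&-1\\0&0&1&1&1&2\end{array}
\]
The scroll $\F(d_1,\dots,d_n)$, with $d_1\ge\dots\ge d_n\ge0$, has coordinates $t_0,t_1$ of the fibre class $G$ and $x_i$ of class $M-d_iG$, where $M$ is the hyperplane class.

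Several of our tools are borrowed. The use of Clifford's theorem in \S\ref{s!free} is modelled on proofs of Noether inequalities such as \cite{Kob}. Applying connectedness to two fibres, as in Lemma~\ref{l!pencil}, is a known device; see \cite{Ji}. The treatment of double scrolls follows Iskovskikh \cite{Isk} and Cheltsov--Przyjalkowski--Shramov \cite{CPS}. Del Pezzo fibrations like those in the table occur in \cite{Gr,Ab}, and \cite{CHK} samples Fano hypersurfaces in toric varieties of rank~2 by computer. We do not know of an earlier identification of Family~4.

\section{The half point and its projection}\label{s!setup}

Put $L=-K_X$. Reid's plurigenus formula \cite[\S10]{YPG} gives $h^0(L)=\frac12L^3+3-\sum b(r-b)/2r$, summed over the basket. If $P_X=P_{26989}$ then the sum is $\frac14$. Each term is at least $\frac14$, with equality only for $r=2$. So the basket is $\{\frac12(1,1,1)\}$, and $X$ has one half point.

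From now on $X$ is any Fano 3-fold with one half point $p$. For $m\ge0$ the formula reads
\begin{equation}\label{e!RR}
h^0(mL)=\tfrac1{12}m(m+1)(2m+1)L^3+2m+1-\tfrac14\lceil m/2\rceil,\qquad L^3=2g-\tfrac32 .
\end{equation}
In particular $g\ge1$. Let $W\to X$ be the blowup of $p$, with exceptional divisor $E\cong\P^2$. We omit pullbacks from the notation. The 3-fold $W$ is Gorenstein and terminal, and $A=-K_W=L-\frac12E$ satisfies
\[
A|_E=\cO(1),\qquad E|_E=\cO(-2),\qquad A^3=2g-2,\qquad H^0(W,A)=H^0(X,L).
\]
Curves and surfaces on $X$ have $L$-degree in $\frac12\Z$, because $2L$ is Cartier and $L^2\equiv LA$. Since $L$ is ample on $X$,
\begin{equation}\label{e!trivial}
\text{every curve $\Gamma\subset W$ with $A\Gamma=0$ has $E\Gamma>0$.}
\end{equation}

\begin{lem}\label{l!unproj}
Suppose that $g\ge2$ and $|A|$ is free. Put $R_Y=\bigoplus H^0(W,mA)$ and $Y=\Proj R_Y$.
\begin{enumerate}
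\item[(a)] $Y$ is Gorenstein and canonical, and $E$ maps isomorphically to a plane $D\subset Y$. The quotient of $R_Y$ by two general linear forms is the canonical ring of a smooth curve $C$ of genus~$g$.
\item[(b)] $R(X)=R_Y[s]$ with $\deg s=2$, and this is the unprojection ring of $D\subset Y$.
\item[(c)] The centre on $Y$ of any crepant exceptional divisor is a curve in $D$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The divisor $A$ is nef and big, so $W\to Y$ is birational and crepant. A general $S\in|A|$ is a smooth K3 surface. Kawamata--Viehweg vanishing gives $H^1(W,mA)=H^1(S,mA)=0$ for all $m$. This proves the claim on $C$, and shows that $R_Y$ is Gorenstein with canonical module $R_Y(-1)$. A free system of lines on $E$ is complete, so $R_Y$ maps onto $R_D=\bigoplus H^0(E,\cO(m))$. The kernel is $I_D=\bigoplus H^0(mA-E)$.

(b) Since $H^1(2A)=0$, there is $s\in H^0(2A+E)$ restricting to $1$ on $E$. For $1\le j\le m/2$, the space $H^0(mA+jE)/H^0(mA+(j-1)E)$ embeds in $H^0(E,\cO(m-2j))$, and $s^jH^0((m-2j)A)$ maps onto the latter. As $H^0(X,mL)=H^0(W,mA+\lfloor m/2\rfloor E)$, we get $R(X)=R_Y[s]$, with a filtration whose quotients are $R_Y$ and $R_Ds^j$ for $j\ge1$.

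Now $sI_D\subset R_Y$, and duality gives $\Hom(I_D,R_Y)/R_Y\cong R_D(-2)$. So $s$ generates this module, and is the unprojection variable of \cite{PR}. The unprojection ring maps onto $R(X)$, and is spanned by $R_Y$ and lifts of the $R_Ds^j$. Hence the two rings are equal.

(c) As $W$ is terminal, such a divisor is a surface in $W$ contracted by $W\to Y$. By \eqref{e!trivial} its image lies in $D$ and it meets $E$. The intersection with $E$ is a curve, which is not contracted.
\end{proof}

\begin{lem}\label{l!family}
Consider a flat family of projectively Gorenstein 3-folds $Y$ in a weighted projective space, with $\omega_Y=\cO(-1)$, all containing a fixed coordinate plane $D$. Suppose that its base is open in a vector space. Then those unprojections of $D\subset Y$ that are Fano 3-folds lie in one deformation family.
\end{lem}

\begin{proof}
Join two such points of the base by a line. Over a smooth curve, the unprojections of a fixed $D$ form a flat family \cite[Lemma~4.1]{BKQ}. Being a terminal Fano 3-fold is an open condition in this family.
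\end{proof}

\section{The anticanonical system}\label{s!free}

\begin{prop}\label{p!free}
Suppose that $g\ge5$ or that $X$ is quasismooth. Then either $|A|$ is free, or $2\le g\le4$ and there is a morphism $X\to\P^1$ whose general fibre is a del Pezzo surface of degree~1.
\end{prop}

Choose a resolution $f\colon Z\to W$ such that $f^*|A|=|N|+F$, with $|N|$ free and $F$ fixed. Let $\Sigma\subset\P^{g+1}$ be the image of $Z$ under $|N|$, and put $n_i=L^{3-i}N^i$. Both $L$ and $N$ are nef, and $L-N$ is effective. Together with the Hodge inequalities $n_i^2\ge n_{i-1}n_{i+1}$, this gives
\begin{equation}\label{e!n}
2g-\tfrac32=n_0\ge n_1\ge n_2\ge n_3,\qquad n_2\in\tfrac12\Z,\qquad n_3\in\Z,\qquad n_2^3\ge n_0n_3^2 .
\end{equation}
After two lemmas, we argue according to $\dim\Sigma$.

\subsection{Pencils of small degree and a criterion for freeness}

\begin{lem}\label{l!pencil}
Let $G$ be a general member of a pencil on $X$. Suppose that $G$ is irreducible, $L^2G<2$ and $2(L^2G)^2<L^3$. Then the normalisation of $G$ is a smooth del Pezzo surface of degree~1, $|L-3G|$ is empty, and $g\le4$. If $X$ is quasismooth, the pencil is free.
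\end{lem}

\begin{proof}
Let $G'$ be another general member. The Hodge index theorem, on a general surface in $|kL|$ with $k$ large and even, gives $LGG'\le(L^2G)^2/L^3<\frac12$. So the base locus is finite. It contains no $\Q$-factorial point, and in particular not $p$.

The normalised graph $X'\to X$ of the pencil is therefore small. Thus $X'$ is terminal and $-K_{X'}=L$ is nef and big. A general fibre $G$ of $X'\to\P^1$ is a smooth del Pezzo surface of degree $L^2G<2$, hence of degree~1.

Suppose that $L\sim3G+R$ with $R\ge0$. Put $\Delta=G+G'+\frac23R$, so that $-(K_{X'}+\Delta)\equiv\frac13L$ is nef and big. The curve $R|_G\in|{-K_G}|$ is integral of arithmetic genus~1, so its log canonical threshold is at least $\frac56$. By inversion of adjunction, $(X',\Delta)$ is plt near $G$. Then $G$ is a connected component of the non-klt locus, which also contains $G'$. This contradicts the connectedness theorem; see \cite[5.48--5.50]{KM}.

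Hence $|L-3G|$ is empty, and $g+2\le3h^0(G,-K_G)=6$.
\end{proof}

\begin{lem}\label{l!crit}
If $n_2=n_0$ and $n_3=n_0-\frac12$, then $|A|$ is free.
\end{lem}

\begin{proof}
Let $H\subset Z$ be the preimage of a general surface in $|kL|$, with $k$ large and even. The effective $\Q$-divisor $(L-N)|_H$ is orthogonal to $L$ and has square zero, so it vanishes. Hence $|L|$ has finite base locus.

Three general members of $|L|$ then meet in finitely many points, and the base points contribute $n_0-n_3=\frac12$ to their intersection number. A base point other than $p$ contributes at least~1. The point $p$ contributes half the colength of three odd functions on the cover $\C^3$. So $p$ is the only base point, and those functions are local coordinates. This says that $|A|$ is free.
\end{proof}

\subsection{The image is a curve or a 3-fold}

Suppose that $\dim\Sigma=1$. As $H^1(Z,\cO_Z)=0$, we have $N\sim(g+1)G$ for a pencil with irreducible general member $G$. Then $\frac12\le L^2G\le n_0/(g+1)<2$, which forces $g\ge2$. Also
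\[
2(L^2G)^2\le n_0\,\frac{4g-3}{(g+1)^2}<n_0 .
\]
Since $|L-3G|$ is not empty, this contradicts Lemma~\ref{l!pencil}.

Suppose that $\dim\Sigma=3$. Two general members of $|N|$ meet in a smooth connected curve $C$, with $\deg N|_C=n_3$ and $h^0(N|_C)\ge g$. Since $K_Z+L$ is effective, $2g(C)-2\ge2n_3-n_2$. If $N|_C$ were nonspecial, we would get
\[
g\le n_3+1-g(C)\le\tfrac12n_2\le g-\tfrac34 .
\]
So $N|_C$ is special, and Clifford's theorem gives $n_3\ge2g-2$. Now \eqref{e!n} gives $n_3=n_0-\frac12$ and $n_2>n_3$, hence $n_2=n_0$. By Lemma~\ref{l!crit}, $|A|$ is free.

\subsection{The image is a surface}

If $g=1$ then $n_2=n_0=\frac12$ and $n_3=0$, so $|A|$ is free. Assume that $g\ge2$. Then $A$ is big, because $(2L)^3$ exceeds the multiplicity $4$ of $p$.

Let $Z\to\Sigma'\to\Sigma$ be the Stein factorisation and $\Gamma$ a general fibre of $Z\to\Sigma'$. As $\deg\Sigma\ge g$,
\begin{equation}\label{e!Gamma}
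0<A\Gamma\le L\Gamma\le n_2/g\le 2-3/(2g).
\end{equation}
Thus $F\Gamma=A\Gamma=1$. So exactly one component $B$ of $F$ dominates $\Sigma'$. It has multiplicity~1 in $F$ and maps birationally to $\Sigma'$. No member of $|N|$ contains $B$, so
\begin{equation}\label{e!order}
\text{every nonzero section of $A$ vanishes to order exactly 1 along $B$.}
\end{equation}
Since $K_Z\Gamma$ is even and $A\Gamma$ is odd, some $f$-exceptional divisor dominates $\Sigma'$. The centre of any such divisor lies in the base locus of $|A|$, so the divisor is $B$. Thus $B_0=f(B)$ is a point or a curve.

If $B_0$ is a point, then by \eqref{e!order} $H^0(A)$ embeds in its cotangent space. This has dimension at most~4, and dimension~3 if $X$ is quasismooth. Under either hypothesis that is less than $g+2$. So $B_0$ is a curve.

\paragraph{A pencil through the points of $B_0$.}
The Stein factorisation of $B\to B_0$ defines a map from $\Sigma'$ to a curve, which is rational because $Z$ dominates it. The composite $W\dashrightarrow\Sigma'\dashrightarrow\P^1$ is a pencil. Its general member $G$ is irreducible, and is swept out by the curves $\Gamma$ that meet a general fibre $\lambda$ of $B\to\P^1$. On $W$, these curves all pass through $x=f(\lambda)$, a general point of $B_0$. We use the following observation twice.
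\begin{quote}
$(*)$ Let $V\subset H^0(A)$ have dimension $k+1$, and suppose that $|V|$ has a fixed component containing $B_0$. Then the moving part of $|V|$ is a sum of at least $k$ members of the pencil.
\end{quote}
Indeed, by \eqref{e!order} no residual divisor contains $B_0$. So ratios of elements of $V$ are regular at the generic point of $B_0$, and hence are constant on the curves $\lambda$. They are functions on $\Sigma'$, which is birational to $B$, so they come from $\P^1$.

The sections of $A$ with zero image in the conormal space of $B_0$ at $x$ form a space of dimension at least $g\ge2$. The corresponding members of $|N|$ contain $\lambda$, and hence $G$. If the general $G$ contained $B_0$, then $(*)$ would produce a section vanishing twice along $B_0$, contrary to \eqref{e!order}. So $x$ is not a base point of the pencil, and $G$ is smooth at $x$.

Blow up $x$ on $G$, and pass to a resolution on which $\Gamma^2=0$. The total transform $\epsilon$ of the exceptional curve has $\epsilon^2=-1$, $\epsilon\Gamma\ge1$ and $L\epsilon=0$. Thus $(\Gamma+\epsilon)^2\ge1$, and the Hodge index theorem gives
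\begin{equation}\label{e!hodge}
L^2G\le(L\Gamma)^2 .
\end{equation}

\paragraph{The degree of $\Gamma$.}
By \eqref{e!Gamma}, either $L\Gamma=1$, or $L\Gamma=\frac32$ and $g\ge3$. Suppose the second case holds, so that $E\Gamma=1$. The strict transform of $E$ does not dominate $\Sigma$, since otherwise $H^0(A)$ would embed in $H^0(E,\cO(1))$. So $B_0\subset E$.

At most one line of $E$ contains $B_0$, so at least $g+1$ independent sections of $A$ vanish on $E$. By $(*)$, $|L-gG|$ is not empty, and so $L^2G\le\frac32$. This contradicts Lemma~\ref{l!pencil} unless $2(L^2G)^2\ge L^3$, which means $g=3$ and $L^2G=\frac32$. In that case $L^2(L-3G)=0$, so $L\sim3G$ and $(2G)^3=\frac43$. But here $X$ is quasismooth, so $2G$ is Cartier, a contradiction.

Hence $L\Gamma=1$, and $L^2G\le1$ by \eqref{e!hodge}. As $L^3>2$, Lemma~\ref{l!pencil} applies and completes the proof of Proposition~\ref{p!free}.

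\section{Unprojecting Pfaffians}\label{s!pf}

\subsection{Tom and Jerry account for every plane}

\begin{prop}\label{p!pf}
If $g=5$ and the curve $C$ of Lemma~\ref{l!unproj} is not hyperelliptic, then $X$ lies in Family 1, 2 or 3.
\end{prop}

\begin{proof}
The ideal of $C\subset\P^4$ is generated by three quadrics, or by three quadrics and two cubics \cite{Sch}. The same therefore holds for $Y\subset\P^6$. By the Buchsbaum--Eisenbud theorem \cite{BE}, $Y$ is defined by the Pfaffians of a skew $5\times5$ matrix with upper triangle
\[
\begin{pmatrix} \varepsilon&a_1&a_2&a_3\\ &b_1&b_2&b_3\\ &&q_3&-q_2\\ &&&q_1\end{pmatrix},
\]
where $\varepsilon$ is constant, the $a_i,b_i$ are linear and the $q_i$ are quadrics. In vector notation the equations are $\varepsilon q=a\times b$ and $a\cdot q=b\cdot q=0$. Each of the following linear conditions puts them all in $I_D$:
\[
\begin{array}{ll}
\Tom_2\colon & a_1,a_2,a_3,q_1,q_2,q_3\in I_D;\\
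\Tom_3\colon & \varepsilon=0\text{ and } a_2,a_3,b_2,b_3,q_1\in I_D;\\
\Jer_{1,3}\colon & \varepsilon=0\text{ and } a_1,a_2,a_3,b_1,q_2,q_3\in I_D.
\end{array}
\]
The Pfaffians form a flat family wherever they have codimension~3. So by Lemma~\ref{l!family}, each format gives at most one deformation family. The first includes every complete intersection through $D$, by taking $\varepsilon=1$ and $a=b=0$. By \cite[\S3]{BKQ}, the three formats give Families 1, 2 and 3 respectively.

It remains to put any $D\subset Y$ with $\varepsilon=0$ in one of these formats. On $D$, the matrix with rows $a,b$ is a linear space of matrices of rank at most~1. It is not zero, for otherwise the three quadrics lie in $I_D^2$ and the normal variety $Y$ is singular along $D$. The matrices of such a space have a common kernel or a common image. After row and column operations there are three cases. We may also replace $q$ by $q+l\times b$, for any vector $l$ of linear forms, without changing the ideal.

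First, suppose that columns 2 and 3 vanish on $D$ and column 1 does not. Then $a_1q_1=b_1q_1=0$ on $D$, so $q_1\in I_D$. This is $\Tom_3$.

Second, suppose that $a|_D=0$ and the $b_i|_D$ are independent. Then $q|_D$ is a Koszul syzygy of $b|_D$, so we can arrange that $q|_D=0$. This is $\Tom_2$.

Third, suppose that $a|_D=0$, $b_1|_D=0$, and $b_2,b_3$ are independent on $D$. Then $(q_2,q_3)$ is a multiple of $(b_3,-b_2)$ on $D$, so we can arrange that $q_2,q_3\in I_D$. This is $\Jer_{1,3}$.
\end{proof}

\subsection{The Picard rank of the Jerry family}\label{s!rho}

For a general $\Jer_{1,3}$ matrix, $Y$ has only nodes \cite[\S3.3]{BKQ}. So $W\to Y$ is small and $\Cl X=\Cl(Y\setminus D)$. Substitute $a_i=t_0x_i$ and $b_i=t_1x_i$. This identifies $Y$ in codimension~1 with the divisor $x_1\alpha=t_0\gamma$ in $\F(1,1,1,0)$, where $\alpha$ and $\gamma$ are general of classes $2M$ and $3M-2G$. The plane is $t_0=x_1=0$.

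Adjoining $z=\alpha/t_0$ identifies $Y\setminus D$ in codimension~1 with
\[
X'=V\cap(zt_0=\alpha),\qquad\text{where } V=(zx_1=\gamma),
\]
in a $\P(1^4,2)$-bundle over $\P^1$. On the normal 4-fold $V$, the divisor $x_1=0$ is prime. Its complement is $\F(1,1,1,0)\setminus(x_1=0)$, which has class group $\Z$. So $\Cl V$ has rank~2.

The system $|2M|$ on $V$ is free and contracts only one curve, and $X'$ is a general member. On a normal projective 4-fold, restriction to a general member of a free ample system is an isomorphism of class groups \cite{RS}. Applied to the contraction of $V$, this gives $\rho_X=2$. Finally $e(X)=2+2\rho_X-2h^{2,1}(X)$ gives $h^{2,1}(X)=9$.

\section{Double scrolls and the proofs of Theorems \ref{th!main} and \ref{th!proj}}\label{s!hyp}

\subsection{Hyperelliptic projections}

\begin{prop}\label{p!hyp}
Suppose that $g\ge4$, that $|A|$ is free, and that $C$ is hyperelliptic. Then $Y$ is a double cover of the image in $\P^{g+1}$ of $\F(1,1,1)$, $\F(2,1,0)$ or $\F(2,1,1)$. Each of the three cases gives at most one deformation family.
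\end{prop}

\begin{proof}
The map $Y\to\Sigma$ is finite of degree~2, and $\Sigma$ has minimal degree $d=g-1\ge3$. The image of $D$ is a plane in $\Sigma$, so $\Sigma$ is not the cone over the Veronese surface. Hence it is the image of a scroll $\F=\F(d_1,d_2,d_3)$ with $\sum d_i=d$.

Suppose that $d_2=0$. A general K3 surface $S\in|A|$ maps to the cone over a rational normal curve of degree $d$. So $A|_S\sim dG+R$, where $G$ is mobile and $R\ge0$ is contracted to the vertex. By \eqref{e!trivial}, the line $\ell=E\cap S$ meets every component of $R$. Since $1=A\ell=dG\ell+R\ell$, the divisor $R$ is a single reduced $(-2)$-curve. Then $0=AR=dGR-2$, which is impossible.

So $d_2>0$, and $\F\to\Sigma$ is small. The normalisation $V$ of $\F$ in $\C(Y)$ is small over $Y$, so $-K_V=M$. Thus $V$ has equation $w^2=\beta$, with $w$ of class $2M-(d-2)G$. The coefficient of $x_1^ix_2^jx_3^k$ in the quartic $\beta$ is a form in $t_0,t_1$ of degree
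\[
id_1+jd_2+kd_3-2d+4 .
\]

A curve of singularities of $V$ is the centre of a crepant divisor, so by Lemma~\ref{l!unproj}(c) it maps onto a curve in $D$. If $d_3>0$, the planes of $\Sigma$ are the fibres, so no such curve dominates $\P^1$. If $d_3=0$, the curve $x_1=x_2=0$ is contracted in $\Sigma$. In either case $\beta$ cannot vanish doubly along $x_1=x_2=0$. So the coefficient of $x_1x_3^3$ has nonnegative degree, that is, $d_1+2d_2-d_3\le4$. The solutions are
\[
(1,1,1),\quad(2,1,0),\quad(2,1,1),\quad(3,1,1),\quad(2,2,2).
\]

Let $(\xi=0)\subset\F$ be the strict transform of the image of $D$. As $D$ maps isomorphically to its image, $\beta$ is a square on $\xi=0$. When $d_3>0$ we may take $\xi=t_0$. For $(2,2,2)$, the form $\beta$ does not involve $t_0,t_1$, so it is a square, which is absurd. For $(3,1,1)$, $x_1$ divides $\beta$, so $V$ is singular along a curve dominating $\P^1$. This excludes both cases.

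For $(2,1,0)$, the planes are the fibres and $x_1=0$. Here $x_3^4$ and $x_2x_3^3$ do not occur in $\beta$, and the coefficient of $x_1x_3^3$ is a nonzero constant. So $\beta$ is not a square on any fibre, and $\xi=x_1$.

In the three remaining cases the square root of $\beta$ on $\xi=0$ extends to $\F$. After translating $w$, we have
\[
V\colon w(w+q)=\xi c,\qquad D\colon w=\xi=0,
\]
where $q$ and $c$ lie in fixed vector spaces. The rings $R_Y$ form a flat family as $q,c$ vary, since their graded pieces are $H^0(\F,mM)\oplus wH^0(\F,(m-2)M+(d-2)G)$. Now apply Lemma~\ref{l!family}.
\end{proof}

\subsection{The fourth family}\label{s!four}

On the $\P(1^3,2)$-bundle $T_5$, put $G=(1,0)$, $H=(0,1)$ and $y=(y_0,\dots,y_3)=(t_0x_1,t_1x_1,x_2,x_3)$. In suitable coordinates on $\P^1$, a general member of $|4H-G|$ is
\[
X\colon\quad t_0z^2+q(y)z+x_1c(y)=0,
\]
where $q$ is a general quadric and $c$ is a general cubic.

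The base locus of the system is $x_1=z=0$. There the derivatives with respect to $z$ and $x_1$ are $q_0=q(0,0,x_2,x_3)$ and $c_0=c(0,0,x_2,x_3)$, which have no common zero. So $X$ is quasismooth. It meets the singular curve $x_1=x_2=x_3=0$ of $T_5$ in one point, of type $\frac12(1,1,1)$.

By adjunction $-K_X=H+G$. This is ample, since $G$ and $H$ span the nef cone of $T_5$. The relations $G^2=0$, $H^3G=\frac12$ and $(H-G)H^2(2H-G)=0$ give $H^4=\frac34$. Therefore
\[
-K_X^3=(H+G)^3(4H-G)=\tfrac{17}2,
\]
and $P_X=P_{26989}$ by \eqref{e!RR}.

Setting $x_1=1$ identifies the open set $(x_1\ne0)\subset X$ with $V_3\setminus\Delta$, where
\[
V_3=\bigl(y_0z^2+q(y)z+c(y)=0\bigr)\subset\P^4
\]
is a smooth cubic and $\Delta=V_3\cap(y_0=y_1=0)$ is a nodal plane cubic. So $X$ is irrational by \cite{CG}. The open set has class group $\Z$, no nonconstant units, and Euler characteristic $-6-1=-7$.

Its complement is $x_1=z(t_0z+q_0)=0$, which has two components, so $\rho_X=3$. The component $x_1=z=0$ is $\P^1\times\P^1$. The rest of the complement consists of $\C\times\C^*$ over $t_0\ne0$, and of $p$ and two copies of $\C^*$ over $t_0=0$. Hence $e(X)=-7+4+1=-2$ and $h^{2,1}(X)=5$. We define Family~4 to be the family of this $X$.

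\subsection{The two theorems}

Let $g\ge5$. By Proposition~\ref{p!free}, $|A|$ is free. A general member of $|A|$ is a smooth K3 surface meeting $E$ in a line, and this line contracts to a node on $X$. By Lemma~\ref{l!unproj}, $X$ is the unprojection of $D\subset Y$.

If $C$ is not hyperelliptic, then $R_Y$ is generated in degree~1 by Noether's theorem, so $X\subset\P(1^{g+2},2)$. When $g=5$, Proposition~\ref{p!pf} puts $X$ in one of Families 1--3.

If $C$ is hyperelliptic, then by Proposition~\ref{p!hyp} we have $g=5$, and all such $X$ lie in one family. The canonical ring of $C$ needs exactly three further generators, all of degree~2. So $R(X)$ is minimally generated in degrees $(1^7,2^4)$.

There are thus at most four families of genus~5. Families 1--4 are distinct, since their quasismooth members have different Euler characteristics. So Family~4 consists exactly of the $X$ with $C$ hyperelliptic. This proves Theorems \ref{th!main} and~\ref{th!proj}.

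\section{Cases of low genus}\label{s!low}

By \cite{Sa}, to prove Theorem~\ref{th!low} we may assume that $X$ is quasismooth. By Theorem~\ref{th!main} we may also assume that $g\le4$.

\subsection{The case of a base curve}

\begin{prop}\label{p!dp1}
If $|A|$ is not free, then $g=2$ and $X$ is a hypersurface $X_{(4,6)}\subset T_2$.
\end{prop}

\begin{proof}
Proposition~\ref{p!free} gives $g\ge2$ and a fibration $\pi\colon X\to\P^1$ in del Pezzo surfaces $G$ of degree~1. Put $\cR=\bigoplus_{m\ge0}\pi_*\cO(mL)$. By Kawamata--Viehweg vanishing and duality, $H^1(G_0,mL)=0$ for every fibre $G_0$ and every $m\in\Z$. So $\cR$ is flat with Cohen--Macaulay fibres $\bigoplus H^0(G_0,mL)$, and $\cR_m$ has rank $1+m(m+1)/2$.

Write $\cR_1=\cO(a)u\oplus\cO(b)v$ with $a\ge b$. Then $a+b=g$, and $a\le2$ by Lemma~\ref{l!pencil}. We claim that $u=v=0$ is finite on every fibre $G_0$.

{\em Suppose that $G_0$ is not integral.} Then $G_0=G_1+G_2$, with $G_i$ prime and $L^2G_i=\frac12$. Put $k=LG_1G_2=-LG_1^2\ge0$. Let $G_1'=G_1-\frac\mu2E$ be the strict transform on the smooth 3-fold $W$. As $A^2G_1'=(1-\mu)/2$ is an integer, $\mu$ is odd. By Riemann--Roch, $A(G_1')^2=-k-\mu^2/2$ is an even integer. So $k\ge\frac32$, and in particular $G_1\ne G_2$. Now $L(L-G_1)G_2<0$, so a combination of $u,v$ that vanishes on $G_1$ also vanishes on $G_2$, and is zero. Hence $u,v$ cut out a pencil of curves of degree $\frac12$ on $G_1$, which can have no fixed curve. The same holds on $G_2$.

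{\em Suppose that $G_0$ is integral}, and that the pencil $\langle u,v\rangle$ on it has a fixed curve $C_0$. Then $C_0$ and the moving curve $\Gamma_0$ both have degree $\frac12$, so both pass through $p$. Take strict transforms on $W$, and write $G_0=G'+kE$. As $A\Gamma_0\ge0$, we get $E\Gamma_0=1$ and $A\Gamma_0=0$. So $\Gamma_0$ is disjoint from $u=v=0$, and $u/v$ takes varying values at the points $\Gamma_0\cap E$. Therefore $u,v$ are independent linear forms on $E$, and $EC_0=1$. A general member of the pencil cuts $G'$ in the disjoint union $C_0+\Gamma_0$. This gives $2=AG'E=2k$. But adjunction gives $2p_a(\Gamma_0)-2=G'\Gamma_0=-k$, a contradiction. The claim follows.

Thus $u,v$ is a regular sequence on each fibre of $\cR$, and $\overline\cR=\cR/(u,v)$ is flat. Its generic fibre is the ring of a cusp. So $\overline\cR$ is a sheaf of domains, and $\overline\cR_m$ is a line bundle for $m\ge2$. The Koszul complex and \eqref{e!RR} give
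\[
\deg\overline\cR_m=\lfloor m(g-\tfrac32)\rfloor\qquad(m\ge2).
\]
Comparing degrees, $\overline\cR_2\otimes\overline\cR_m\to\overline\cR_{m+2}$ is an isomorphism for $m\ge2$, and $\overline\cR_3^{\otimes2}\to\overline\cR_6$ has a single zero. So $\overline\cR$ has generators $x,y$ of degrees $2,3$ and one relation $y^2=t_0x^3$.

The extension $0\to S^2\cR_1\to\cR_2\to\cO(2g-3)\to0$ splits, because $2b-(2g-3)=3-2a\ge-1$. This lifts $x$ globally, and completing the square lifts $y$. Hence $X$ is a hypersurface
\[
y^2=t_0x^3+f_2x^2+f_4x+f_6
\]
in a $\P(1,1,2,3)$-bundle, where $f_i$ has degree $i$ in $u,v$. The classes of $u,v,x,y$ are
\[
L-aG,\qquad L-bG,\qquad 2L-(2g-3)G,\qquad 3L-(3g-5)G.
\]

The coefficients of $v^6$, $v^4x$ and $v^5u$ have degrees $10-6a$, $7-4a$ and $10-5a-b$ in $t_0,t_1$. If $a=2$, then $X$ contains the curve $u=x=y=0$, which has $L$-degree $b$. So $b>0$, all three degrees are negative, and $X$ is singular along this curve. Therefore $a=b=1$, and the bundle is $T_2$.
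\end{proof}

Conversely, the sections of bidegree $(4,6)$ on $T_2$ have no common zero, so a general $X_{(4,6)}$ is quasismooth. Its only singularity is the half point over $t_0=0$, and $-K_X=(1,1)$ is ample with four sections. It fibres over $\P^1$, so $\rho_X\ge2$.

\subsection{The free cases and the proof of Theorem~\ref{th!low}}

Suppose that $|A|$ is free. If $g=1$, the three sections of $L$ vanish together only at $p$, where they are orbifold coordinates. As $R(X)$ is Cohen--Macaulay, its quotient by them is reduced, and so is a graded subring of $\C[s]$ with $\deg s=2$. By \eqref{e!RR} this subring is $\C[s^2,s^3]$. Hence $X=X_{12}\subset\P(1^3,4,6)$.

If $g=2$ or $3$, or if $g=4$ and $C$ is not hyperelliptic, then Lemma~\ref{l!unproj}(a) shows that $Y$ is respectively a complete intersection
\[
Y_6\subset\P(1^4,3),\qquad Y_{2,4}\subset\P(1^5,2),\qquad Y_{2,3}\subset\P^5 .
\]
The middle case includes the quartics. We can take $D$ to be a coordinate plane, so each case gives at most one family by Lemma~\ref{l!family}. With Propositions \ref{p!hyp} and~\ref{p!dp1}, there are at most $1,2,1,3$ families of genus $1,2,3,4$.

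It remains to see that the seven models of genus at most~4 in Table~\ref{tab} exist and lie in different families. The four in weighted projective space are well-known Fano 3-folds of Picard rank~1 \cite{ABR,BF}. The model in $T_2$ was treated above. A general $X_{(1,4)}\subset\P^1\times\P(1^3,2)$ is the blowup of $\P(1^3,2)$ along a smooth connected curve that avoids the vertex. It is Fano of genus~4, with $\rho_X=2$.

On $T_4$, put $G=(1,0)$ and $M=(0,1)$. The only base point of $|3M|$ is the index~2 point $t_0=t_1=x_1=x_3=0$. A general $X_{(0,3)}$ is quasismooth there because of the monomial $zx_2x_3$. It avoids the only other singular point of $T_4$ because of $z^2x_1$. The class $-K_X=M$ is nef on $T_4$ and contracts only $x_1=x_2=0$, which $X$ avoids because of $x_3^3$. So $X$ is Fano with one half point. The relations $G^2(M+G)=0$, $M(M-G)(M-2G)=0$ and $G^2M(M-2G)=\frac12$ on $T_4$ give
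\[
L^3=\tfrac{13}2,\qquad L^2G=\tfrac52,\qquad LG^2=\tfrac12 .
\]
Thus $g=4$ and $\rho_X\ge2$. The quadratic form $\eta\mapsto L\eta^2$ has no nonzero rational isotropic vector in the span of $L$ and $G$, since $5^2-13$ is not a square. On $X_{(1,4)}$, which has Picard rank~2, the fibre class is isotropic. So these two models are not deformation equivalent, and Theorem~\ref{th!low} follows.

\end{document}
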